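# A short proof of the Zhang–Crooks–Orlando theorems on the multiscale medial axis map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Crooks and Orlando introduced the multiscale medial axis map $M_\lambda$ of a closed set in $\mathbb R^n$ and computed its limit as $\lambda\to\infty$. We write $M_\lambda$ as a min–max in which $\lambda$ occurs only as the weight of a penalty. Their limit theorem then follows from one test point and one convergent subsequence. The same starting formula gives short proofs of their tight approximation, sharp $C^{1,1}$ regularity and Hausdorff stability results.

## 1. Introduction

Let $K\subset\mathbb R^n$ be nonempty and closed. Put
$$d(x)=\operatorname{dist}(x,K),\qquad K(x)=\{y\in K:\ |x-y|=d(x)\}.$$
The *medial axis* $\Sigma$ is the set of $x$ for which $K(x)$ has at least two points. Let $\delta(x)=\operatorname{dist}(x,\Sigma)$, with $\delta=+\infty$ if $\Sigma=\varnothing$.

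We write $\operatorname{co}$ for the convex hull of a set and for the convex envelope of a function. For $\lambda>0$, the lower compensated convex transform of $d^2$, the *multiscale medial axis map* and the *landscape map* of [1] are
$$C_\lambda=\operatorname{co}\big[d^2+\lambda|\cdot|^2\big]-\lambda|\cdot|^2,\qquad M_\lambda=(1+\lambda)(d^2-C_\lambda),$$
$$M_\infty(x)=d(x)^2-\operatorname{dist}^2\big(x,\operatorname{co}K(x)\big).$$
Clearly $M_\lambda\ge0$ and $M_\infty\ge0$.

### Results

The first theorem contains the "main convergence result" of [1] (Theorem 3.23) and the bounds of [1, Theorem 3.15].

**Theorem A.** *For every $x\in\mathbb R^n$, the function $\lambda\mapsto M_\lambda(x)$ is nonincreasing, $M_\infty(x)\le M_\lambda(x)\le d(x)^2$, and*
$$\lim_{\lambda\to\infty}M_\lambda(x)=M_\infty(x).$$

The second contains the tight approximation theorem and the regularity result in the title of [1] (Theorem 3.3, Proposition 2.13 and Corollary 3.8).

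**Theorem B.** *Let $\lambda>0$.*

1. *If $\lambda\delta(x)\ge d(x)$, then $M_\lambda(x)=0$, that is, $C_\lambda(x)=d(x)^2$.*
2. *$C_\lambda$ is differentiable on $\mathbb R^n$, and $\nabla C_\lambda$ is $2\max\{1,\lambda\}$-Lipschitz. Consequently $d^2$ is differentiable on the open set $U_\lambda=\{\lambda\delta>d\}$, and*
$$|\nabla d^2(x)-\nabla d^2(x')|\le2\max\{1,\lambda\}\,|x-x'|\qquad\text{for all }x,x'\in U_\lambda.$$

The third strengthens the remaining theorem of [1] (Theorem 4.3). Here indices show the dependence on the set.

**Theorem C.** *If the nonempty closed sets $K,L$ have Hausdorff distance $\mu<\infty$, then pointwise*
$$|C^K_\lambda-C^L_\lambda|\le2\mu\max\{d_K,d_L\},\qquad |M^K_\lambda-M^L_\lambda|\le2\mu(1+\lambda)(d_K+d_L).$$

### Previous proofs

I know of two proofs of the limit theorem.

The proof in [1] starts from Zhang's theorem that $C_\lambda\in C^{1,1}$ [3], Carathéodory's representation of the convex envelope, and a differentiability lemma of Ball, Kirchheim and Kristensen. An analysis of the contact points of a supporting plane gives Theorem B(1) and a locality property of $C_\lambda$. The limit is then computed separately off and on $\Sigma$. On $\Sigma$, the proof uses an explicit formula for subsets of a sphere, and compares $K$ with a geodesic neighbourhood of $K(x)$ by a trigonometric "shadowing" construction.

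Later the same authors proved a more general theorem [2]. For a locally semiconcave function, the corresponding limit is a quarter of the squared radius of the smallest ball containing the superdifferential. That work uses Lipschitz extension, a locality theorem and properties of minimal bounding spheres. The limit in Theorem A is recovered from the formula for the superdifferential of $d^2$.

The argument of [2] does not give Theorem B(1). Local versions of the regularity of $d^2$, without the sharp constant, also have other proofs; see [11, Proposition 2.4] and the references in [1].

### What is new

The main contribution is the proofs. The whole proof of Theorem A is Section 2. It uses no regularity or differentiability theorem, locality property, Carathéodory representation or superdifferential, and it makes no case distinction. Beyond elementary analysis, the only fact quoted in any of our proofs is that *a finite convex function on $\mathbb R^n$ is the supremum of its affine minorants*.

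The monotonicity in Theorem A and the bounds in Theorem C go beyond the statements of [1]. Section 5 also determines the zero set of $M_\lambda$, which answers the question in [1, Remark 3.21].

The ingredients are classical.

- Formula (1) below specializes to $d^2$ the description of the lower transform as a proximal hull, or critical Lasry–Lions envelope [4, 5, 6]. That description is recorded in [1, Remark 3.2(b)], but the proofs there work with convex envelopes instead.
- The convexity of $|\cdot|^2-d^2$ is Asplund's observation [7].
- The addition of two inequalities in Section 3 follows Federer's Lipschitz estimate for the nearest-point map [8, Theorem 4.8].
- Maximizers of sup-convolutions are used to study singularities in [9, 10].

## 2. Proof of Theorem A

We use one elementary property of nearest points.

**(N)** If $z_j\to z$ and $y_j\in K(z_j)$, then $(y_j)$ is bounded and its cluster points lie in $K(z)$.

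This holds because $|y_j-z_j|=d(z_j)\to d(z)$ and $K$ is closed.

**Step 1: a formula for $C_\lambda$.** The convex envelope of $d^2+\lambda|\cdot|^2$ is the supremum of the affine minorants of that function. Hence $C_\lambda$ is the supremum of the paraboloids $c-\lambda|\cdot-z|^2$ that lie below $d^2$. For given $z$, the largest admissible $c$ is
$$\inf_{y\in K}\ \inf_{w\in\mathbb R^n}\big(|w-y|^2+\lambda|w-z|^2\big)=\inf_{y\in K}\frac{\lambda}{1+\lambda}|y-z|^2=\frac{\lambda}{1+\lambda}d(z)^2,$$
the inner infimum being attained at $w=(y+\lambda z)/(1+\lambda)$. Therefore
$$C_\lambda(x)=\sup_{z\in\mathbb R^n}\Phi_x(z),\qquad \Phi_x(z):=\frac{\lambda}{1+\lambda}d(z)^2-\lambda|z-x|^2. \tag{1}$$

**Step 2: rescaling.** Formula (1) is translation invariant, so assume $x=0$. Put $r=d(0)$ and substitute $z=-p/\lambda$:
$$(1+\lambda)\big(r^2-\Phi_0(-p/\lambda)\big)=(1+\lambda)r^2+\frac{1+\lambda}{\lambda}|p|^2-\lambda\min_{y\in K}\Big|y+\frac p\lambda\Big|^2.$$
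Expanding the last square and taking the infimum over $p$ gives
$$\boxed{\,M_\lambda(0)=\inf_{p\in\mathbb R^n}\ \max_{y\in K}\ \Big\{r^2+|p|^2-2p\cdot y-\lambda\big(|y|^2-r^2\big)\Big\},\,} \tag{2}$$
where the maximum is attained at the points $y\in K(-p/\lambda)$.

The penalty $|y|^2-r^2$ is nonnegative on $K$ and vanishes on $K(0)$. So $M_\lambda(0)$ is nonincreasing in $\lambda$, and the choice $p=0$ gives $M_\lambda(0)\le r^2$.

**Step 3: the limit.** Let $q$ be the point of least norm in the closed convex hull of the compact set $K(0)$. Then $M_\infty(0)=r^2-|q|^2$. Also $q\cdot y\ge|q|^2$ for every $y\in K(0)$, since $|q+t(y-q)|^2$ is minimal on $[0,1]$ at $t=0$.

*Lower bound.* Since $q$ lies in the closed convex hull, for each $p$ some $y\in K(0)$ satisfies $p\cdot y\le p\cdot q$. For this $y$, the braces in (2) are at least
$$r^2+|p|^2-2p\cdot q\ \ge\ r^2-|q|^2.$$
Thus $M_\lambda(0)\ge M_\infty(0)$ for every $\lambda>0$.

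*Upper bound.* For $j=1,2,\dots$ choose $y_j\in K(-q/j)$. Taking $\lambda=j$ and $p=q$ in (2), and dropping the penalty, we get
$$M_j(0)\le r^2+|q|^2-2q\cdot y_j.$$
By (N), a subsequence of $(y_j)$ converges to some $y\in K(0)$. By monotonicity,
$$\lim_{\lambda\to\infty}M_\lambda(0)\le r^2+|q|^2-2q\cdot y\le r^2-|q|^2=M_\infty(0).\qquad\blacksquare$$

*Remark.* The braces in (2) equal $|y-p|^2-(1+\lambda)(|y|^2-r^2)$. So (2) is a penalized form of the problem of finding the smallest ball containing $K(0)$. The radius of that ball is the quantity used by Chazal and Lieutier to define their filtered medial axis [12].

## 3. Proof of Theorem B

Put $\kappa=\lambda^2/(1+\lambda)$. The function
$$d(w)^2-|w|^2=\inf_{y\in K}\big(|y|^2-2w\cdot y\big)$$
is concave, so $\Phi_x+\kappa|\cdot|^2$ is concave. Moreover $\Phi_x$ is continuous, and it tends to $-\infty$ at infinity because $d(w)\le d(x)+|w-x|$. It therefore has a maximizer $z$.

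For $w\in\mathbb R^n$ and $0<t<1$,
$$\Phi_x(z)\ge\Phi_x\big((1-t)z+tw\big)\ge(1-t)\Phi_x(z)+t\Phi_x(w)+\kappa t(1-t)|w-z|^2.$$
Subtract $(1-t)\Phi_x(z)$, divide by $t$ and let $t\to0$. This gives
$$C_\lambda(x)=\Phi_x(z)\ge\Phi_x(w)+\kappa|w-z|^2. \tag{3}$$
In particular the maximizer $z=z(x)$ is unique. Taking $w=x$ in (3) yields
$$0\le M_\lambda(x)\le d(x)^2-\lambda^2|z-x|^2. \tag{4}$$

**Part 1.** By (4), it suffices to show that $\lambda|z-x|\ge d(x)$. If $z\in\Sigma$, this follows from the hypothesis, since $\lambda|z-x|\ge\lambda\delta(x)\ge d(x)$.

If $z\notin\Sigma$, write $K(z)=\{y\}$. For any $h$ and any $y_h\in K(z+h)$, the inequalities $d(z)\le|z-y_h|$ and $d(z+h)\le|z+h-y|$ give
$$2h\cdot(z-y_h)+|h|^2\ \le\ d(z+h)^2-d(z)^2\ \le\ 2h\cdot(z-y)+|h|^2.$$
By (N), $y_h\to y$ as $h\to0$. So $d^2$ is differentiable at $z$, with gradient $2(z-y)$. The condition $\nabla\Phi_x(z)=0$ now reads $z-y=(1+\lambda)(z-x)$, that is, $\lambda(z-x)=x-y$. Hence $\lambda|z-x|=|x-y|\ge d(x)$.

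**Part 2.** Let $z=z(x)$ and $z'=z(x')$. Add (3) for $x$ with $w=z'$ to (3) for $x'$ with $w=z$. The terms containing $d$ cancel, leaving
$$\kappa|z-z'|^2\le\lambda(z-z')\cdot(x-x').$$
With $u=x-x'$ and $v=\lambda(z-z')$, this says $|v|^2\le(1+\lambda)\,u\cdot v$. Equivalently, $\big|v-\frac{1+\lambda}2u\big|\le\frac{1+\lambda}2|u|$. Therefore
$$|v-\lambda u|\le\frac{1+\lambda}2|u|+\frac{|1-\lambda|}2|u|=\max\{1,\lambda\}\,|u|.$$
Thus $g(x):=2\lambda(z(x)-x)$ is $2\max\{1,\lambda\}$-Lipschitz.

The inequalities $C_\lambda(x')\ge\Phi_{x'}(z)$ and $C_\lambda(x)\ge\Phi_x(z')$ give
$$g(x)\cdot(x'-x)-\lambda|u|^2\ \le\ C_\lambda(x')-C_\lambda(x)\ \le\ g(x')\cdot(x'-x)+\lambda|u|^2.$$
Since $g$ is continuous, $C_\lambda$ is differentiable and $\nabla C_\lambda=g$. By Part 1, $d^2=C_\lambda$ on the open set $U_\lambda$, so $\nabla d^2=g$ there. $\blacksquare$

## 4. Proof of Theorem C

We have $|d_K-d_L|\le\mu$ everywhere. Since $a^2-b^2\le2a(a-b)$, it follows that
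$$d_K^2-d_L^2\le2\mu\,d_K. \tag{5}$$
Let $z$ be the maximizer in (1) for $K$. By (4), $|z-x|\le d_K(x)/\lambda$, so $d_K(z)\le\frac{1+\lambda}{\lambda}d_K(x)$. Using the same $z$ in (1) for $L$, we obtain
$$C_\lambda^K(x)-C_\lambda^L(x)\le\frac{\lambda}{1+\lambda}\big(d_K(z)^2-d_L(z)^2\big)\le2\mu\,d_K(x).$$
Exchanging $K$ and $L$ proves the first bound. Combining the exchanged inequality with (5),
$$M_\lambda^K-M_\lambda^L=(1+\lambda)\big[(d_K^2-d_L^2)+(C_\lambda^L-C_\lambda^K)\big]\le2\mu(1+\lambda)(d_K+d_L).$$
The second bound follows by symmetry. $\blacksquare$

With $s=d_K(x)+\mu$, the bounds in [1, Theorem 4.3] are $\mu(s^2+1+\mu)$ and $\mu(1+\lambda)(s+1)^2$. They follow from ours, because $\max\{d_K(x),d_L(x)\}\le s$ and $2s\le s^2+1$.

## 5. The zero set, and sharpness

This section is not needed for Theorems A–C. With $r=d(x)$, formula (1) can be rearranged as
$$M_\lambda(x)=\min_z\Big\{\big(r-\lambda|z-x|\big)^2+\lambda\Big[\big(r+|z-x|\big)^2-d(z)^2\Big]\Big\}. \tag{6}$$
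Both terms are nonnegative, because $d$ is $1$-Lipschitz.

**Proposition D.** *Let $x\notin K$ and $r=d(x)$.*

1. *$M_\lambda(x)=0$ if and only if the open ball $B(x,r)$ lies in an open ball of radius $r+r/\lambda$ that misses $K$. Hence $M_\lambda(x)>0$ for all $\lambda>0$ if and only if $B(x,r)$ is maximal among the open balls missing $K$.*
2. *$\sqrt{M_\lambda(x)}\le\max\{r-\lambda\delta(x),\,0\}$.*

*Proof.* By (6), $M_\lambda(x)=0$ if and only if some $z$ satisfies
$$|z-x|=r/\lambda,\qquad d(z)=r+r/\lambda. \tag{7}$$
The inclusions $B(x,r)\subset B(z,r+r/\lambda)\subset\mathbb R^n\setminus K$ mean that $r+|z-x|\le r+r/\lambda\le d(z)$. Since $d(z)\le r+|z-x|$, this is equivalent to (7). Every radius larger than $r$ has the form $r+r/\lambda$, so Part 1 follows.

For Part 2, Theorems A and B let us assume $0<\lambda\delta(x)<r$. Theorem B(1) and (7), at the scale $r/\delta(x)$, give a point $z$ with $|z-x|=\delta(x)$ and $d(z)=r+\delta(x)$. Insert this $z$ in (6). $\blacksquare$

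**The question of [1, Remark 3.21].** The authors ask whether $M_\lambda(x)>0$ for all $\lambda$ when $x\in\overline\Sigma\setminus(\Sigma\cup K)$. Proposition D(1) says exactly when this holds, and both cases occur. In the following planar examples, $x=(0,1)$ and $K(x)=\{(0,0)\}$.

- Let $K=\{(0,0)\}\cup\{(1/j,0):j\ge1\}$. The points $\big(\frac1{2j}+\frac1{2(j+1)},1\big)$ lie in $\Sigma$ and tend to $x$. But $d(0,s)=s$ for all $s>0$, so $M_\lambda(x)=0$ for every $\lambda$.

- Let $K=\{(a,a^2/2):a\in\mathbb R\}$. The squared distance from $(0,s)$ to $(a,a^2/2)$ is $s^2+(1-s)a^2+a^4/4$. For $s>1$ we therefore have $(0,s)\in\Sigma$ and $d(0,s)<s$. In particular $x\in\overline\Sigma$. Condition (7) would force $|z|=1+|z-x|$, hence $z=(0,s)$ with $s>1$ and $d(z)=s$. This is impossible, so $M_\lambda(x)>0$ for every $\lambda$.

**Sharpness** (compare [1, Example 3.10]). Take $K=\{-1,1\}\subset\mathbb R$, so that $\Sigma=\{0\}$ and
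$$\Phi_x(z)=\Phi_x(0)+2\lambda\Big(xz-\frac{|z|}{1+\lambda}\Big)-\kappa z^2.$$
For $|x|<1/(1+\lambda)$ the maximizer is $z=0$, and (6) gives $M_\lambda(x)=(d(x)-\lambda\delta(x))^2>0$. So the threshold in Theorem B(1) and the bound in Proposition D(2) are sharp.

The difference quotient of $(d^2)'$ between $-x$ and $x$ tends in modulus to $2\lambda$ as $x\downarrow1/(1+\lambda)$. Near $1\in U_\lambda$ we have $(d^2)''=2$. Hence the constant $2\max\{1,\lambda\}$ in Theorem B(2) is sharp for every $\lambda>0$.

## References

Results of [1] are numbered as in the arXiv version.

[1] K. Zhang, E. Crooks, A. Orlando, *Compensated convexity, multiscale medial axis maps and sharp regularity of the squared-distance function*, SIAM J. Math. Anal. 47 (2015), 4289–4331; arXiv:1508.05522.

[2] K. Zhang, E. Crooks, A. Orlando, *Compensated convex transforms and geometric singularity extraction from semiconvex functions*, arXiv:1610.01451; Chinese version in Sci. Sin. Math. 46 (2016), 747–768.

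[3] K. Zhang, *Compensated convexity and its applications*, Ann. Inst. H. Poincaré Anal. Non Linéaire 25 (2008), 743–771.

[4] A. Orlando, E. Crooks, K. Zhang, *Compensated convex based transforms for image processing and shape interrogation*, arXiv:2010.04720.

[5] R. T. Rockafellar, R. J.-B. Wets, *Variational Analysis*, Springer, 1998.

[6] J.-M. Lasry, P.-L. Lions, *A remark on regularization in Hilbert spaces*, Israel J. Math. 55 (1986), 257–266.

[7] E. Asplund, *Čebyšev sets in Hilbert space*, Trans. Amer. Math. Soc. 144 (1969), 235–240.

[8] H. Federer, *Curvature measures*, Trans. Amer. Math. Soc. 93 (1959), 418–491.

[9] C. Chen, W. Cheng, *Lasry–Lions, Lax–Oleinik and generalized characteristics*, arXiv:1509.03609.

[10] P. Cannarsa, W. Cheng, *Generalized characteristics and Lax–Oleinik operators: global theory*, arXiv:1605.07581.

[11] A. Białożyt, *Medial axis detects non-Lipschitz normally embedded points*, arXiv:2405.12682.

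[12] F. Chazal, A. Lieutier, *The "λ-medial axis"*, Graphical Models 67 (2005), 304–331.
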